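# Classification of Unitary Symmetries and Orthogonal Self-Dualities of Conservative Particle Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carinci, Franceschini, Giardinà, Groenevelt and Redig obtained the orthogonal self-dualities of the inclusion process, the exclusion process and independent walkers from an explicit family of unitary symmetries. We prove that, on every connected graph with generic edge weights, this family and the Markov semigroup generate all symmetries. Equivalently, every eigenspace of the generator is irreducible. For symmetries of product form we need no genericity and no assumption on the form of the rates. A conservative system with a reversible product measure has a non-trivial orthogonal product self-duality if and only if it is consistent, and only Meixner, Krawtchouk and Charlier polynomials occur. The generic result extends to exclusion with any number of species if each site holds one particle, and it fails for every larger capacity.

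*Key words:* stochastic duality; interacting particle systems; unitary symmetries; orthogonal polynomials; simple spectrum

## 1 Introduction

The symmetric inclusion process (SIP), the symmetric exclusion process (SEP) and independent random walkers (IRW) have self-duality functions that are products of classical orthogonal polynomials [7, 11, 21]. For a reversible process, self-dualities correspond to symmetries, that is, to operators commuting with the generator [9]. Carinci, Franceschini, Giardinà, Groenevelt and Redig [2, Theorem 3.1] gave a two-parameter family of unitary symmetries for each of the three processes, and found the parameter values that produce the polynomials. They present this family as the most general one, and they expect higher orthogonal polynomials to arise from other processes. Their theorem, however, is an existence statement. Later work carried the construction to asymmetric, multi-species and continuum systems [3, 6, 8, 23].

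Here we prove the converse, in two forms.

The first concerns symmetries of product form (Theorem 3.1). It applies to any irreducible conservative dynamics with a reversible product measure, including those that move several particles at once. A non-trivial orthogonal product self-duality exists exactly when the dynamics commutes with the removal of a random particle. The product unitary symmetries are then those of [2], up to a phase depending on the number of particles. In particular, no higher polynomials occur in this class.

The second drops the product form (Theorem 3.2). Take SIP, SEP or IRW on any connected graph, with arbitrary site parameters and generic edge weights. Then every bounded symmetry is generated by the operators of [2] and the semigroup, and we list all orthogonal self-dualities. For SEP this says that the Heisenberg model with arbitrary spins and generic couplings on a connected graph has no degeneracy beyond its $SU(2)$ multiplets. Genericity cannot be omitted.

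The paper is arranged as follows. Section 2 introduces the processes and the unitary operators. The two classification theorems are stated in Section 3.1 and proved in Sections 3.2 and 3.3. Section 4 treats the multi-species exclusion process.

The closest earlier result to Theorem 3.1 is that of Redig and Sau [21]. They determine the suitably normalized product self-dualities of single-edge generators with rates $u(x_i)v(x_l)$. Consistency was related to classical self-duality in [4], and it was shown in [6] to imply orthogonal self-duality. Thus the existence part of Theorem 3.1 is known, and our contribution is the converse for arbitrary rates and arbitrary product functions. The rigidity behind it is akin to Meixner's theorem [17] and to the description of unitary weighted composition operators in [12, 16].

As for Theorem 3.2, generic simplicity of the spectrum is known for weighted graph Laplacians, that is, for one particle [20]. It is also known for the joint spectrum of Gaudin Hamiltonians, which couple all pairs of sites; see [14, 22]. Attaching sites one at a time by a weak coupling is a familiar device in that theory, and fusing two strongly coupled sites goes back to [15]. For SEP on a tree, neither limit lifts all degeneracies at first order. Our argument shows that the degeneracies left by the two limits are incompatible.

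Orthogonal product self-duality is the main tool in the proof of quantitative Boltzmann–Gibbs principles in [1]. Theorem 3.1 identifies the systems for which this tool is available.

## 2 Preliminaries

### 2.1 Conservative systems and self-duality

Let $V$ be a finite set with $|V|\ge2$. Site $i$ holds at most $M_i$ particles, where $1\le M_i\le\infty$. Let $\mathscr S$ be the set of configurations $x=(x_i)_{i\in V}$, and put $|x|=\sum_i x_i$. The finite sets $\{|x|=n\}$ are called sectors. We write $\mathcal F$ for the finitely supported functions on $\mathscr S$, and $\mathcal F_n$ for those supported in the $n$th sector.

A *conservative system* is a pair $(L,\mu)$. Here $L$ is a Markov generator on $\mathscr S$ that conserves $|x|$ and is irreducible on each sector, and $\mu=\bigotimes_i\mu_i$ is a strictly positive reversible product probability measure.

**Definition 2.1** (orthogonal self-duality). A function $D:\mathscr S\times\mathscr S\to\mathbb C$ is a *self-duality* if $[LD(\cdot,y)](x)=[LD(x,\cdot)](y)$. It is *orthogonal* if the functions $D(\cdot,y)$ are non-zero, pairwise orthogonal elements of $\mathsf L^2(\mu)$. It has *product form* if $D(x,y)=\prod_i d_i(x_i,y_i)$. A product self-duality is *trivial* if it is supported on $\{x=y\}$, or if it is supported on $\{x_i=M_i-y_i\text{ for all }i\}$.

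A *symmetry* is a bounded operator $U$ on $\mathsf L^2(\mu)$ that commutes with $e^{tL}$ for all $t\ge0$. Since $L$ has finite blocks, this is equivalent to the matrix identity $LU=UL$. By reversibility, it is also equivalent to
$$D_U(x,y):=(U\delta_y)(x)/\mu(y)$$
being a self-duality. A *product isometry* is a tensor product of isometries $U_i$ of the spaces $\mathsf L^2(\mu_i)$.

On a single site put $e_z(x)=z^x$ for $z\in\mathbb C$, so that $e_0=\delta_0$. If $M_i<\infty$, put also $e_\infty=\delta_{M_i}$.

**Lemma 2.2** (product functions of the particle number). *If $\prod_i f_i(x_i)$ is not identically zero and depends only on $|x|$, then there is a unique $z\in\mathbb C\cup\{\infty\}$ such that every $f_i$ is a multiple of $e_z$.*

*Proof.* For $i\ne l$, $a<M_i$ and $b<M_l$ we have $f_i(a+1)f_l(b)=f_i(a)f_l(b+1)$. Suppose $f_l(b)\neq0$ for some $l$ and some $b<M_l$, and put $z=f_l(b+1)/f_l(b)$. Then $f_i=f_i(0)e_z$ for $i\ne l$, and taking $a=0$ gives the same for $f_l$. Otherwise each $f_l$ is a multiple of $\delta_{M_l}$. ∎

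**Lemma 2.3** (orthogonality and isometries). *The orthogonal self-dualities are the functions $c(|y|)D_U(x,y)$, where $c$ is positive and $U$ is an isometric symmetry. Those of product form are obtained when $U$ is a product isometry and $c(n)=c_0b^n$.*

*Proof.* These functions are clearly orthogonal self-dualities. Conversely, let $D$ be one, and put $D_y=D(\cdot,y)$ and $h(y)=\|D_y\|^2$. The function $LD_y=\sum_{y'}L(y,y')D_{y'}$ lies in $\mathsf L^2(\mu)$. Summing over sectors gives $\langle LD_y,D_{y'}\rangle=\langle D_y,LD_{y'}\rangle$, that is,
$$L(y,y')h(y')=L(y',y)h(y).$$
By detailed balance and irreducibility, $h(y)\mu(y)=c(|y|)^2$ for a positive function $c$. Then $U\delta_y=\mu(y)D_y/c(|y|)$ defines an isometry with $D=c(|y|)D_U$, and $U$ is a symmetry.

If $D$ has product form, varying one coordinate of $y$ shows that the functions $d_i(\cdot,y_i)$ are orthogonal in $\mathsf L^2(\mu_i)$. Hence $U$ is a product isometry. Lemma 2.2, applied to $h\mu$, gives the form of $c$. ∎

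### 2.2 Algebras and particle systems

Fix $\sigma\in\{1,-1,0\}$ and parameters $\theta_i>0$. If $\sigma=-1$, the $\theta_i$ are integers and $M_i=\theta_i$. Otherwise $M_i=\infty$. Write $[\theta]_k=\prod_{j=0}^{k-1}(\theta+\sigma j)$. We call $\mu$ *classical* if, for such parameters and some $q>0$ with $\sigma q<1$,
$$\mu_i(x)=\mu_i(0)\,[\theta_i]_x\,q^x/x!\qquad(i\in V).\tag{2.1}$$
The marginals are then negative binomial, binomial or Poisson, respectively. At site $i$ define
$$K_i^+f(x)=(\theta_i+\sigma x)f(x+1),\qquad K_i^-f(x)=xf(x-1),\qquad N_if(x)=xf(x).$$
On $\mathcal F$ these operators satisfy
$$[N_i,K_i^\pm]=\mp K_i^\pm,\qquad [K_i^+,K_i^-]=H_i:=\theta_i+2\sigma N_i,\qquad (K_i^-)^*=qK_i^+.\tag{2.2}$$
We write $K^\pm$, $N$ and $\Theta$ for the sums of $K_i^\pm$, $N_i$ and $\theta_i$ over all sites. The operator $K^-$ makes sense for every conservative system. Following [4], the system is *consistent* if $[L,K^-]=0$.

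For a graph $G=(V,E)$ with edge weights $w$, set
$$L_w=\sum_{\{i,l\}\in E}w_{il}L_{il},\qquad L_{il}=K_i^-K_l^++K_i^+K_l^--\theta_lN_i-\theta_iN_l-2\sigma N_iN_l.\tag{2.3}$$
For positive weights, a particle jumps from $i$ to $l$ at rate $w_{il}x_i(\theta_l+\sigma x_l)$. This is SIP, SEP or IRW for $\sigma=1,-1,0$. From $K_i^-K_i^+=N_i(\theta_i+\sigma(N_i-1))$ we get
$$\sum_{i<l}L_{il}=K^-K^+-\varepsilon(N),\qquad \varepsilon(n)=n\big(\Theta+\sigma(n-1)\big),\tag{2.4}$$
where the sum is over all pairs of sites. By (2.2), the right side commutes with $K^\pm$ and $N$. Applying this to two sites shows that $L_w$ commutes with $K^\pm$ and $N$. For connected $G$ and positive weights, $L_w$ and (2.1) form a consistent conservative system.

### 2.3 The unitary operators

Let $\mu$ be classical. The operator $Q=q^{-1}K^--K^+$ is skew-symmetric, and it maps $\mathcal F_n$ into $\mathcal F_{n-1}\oplus\mathcal F_{n+1}$ with norm $O(n+1)$. So $\mathcal F$ consists of analytic vectors, and $Q$ is essentially skew-adjoint on $\mathcal F$ by Nelson's theorem. The same holds on each site. We obtain a unitary group $R_\beta=e^{\beta Q}=\bigotimes_iR_{i,\beta}$, and we put
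$$S_{\alpha,\beta,\gamma}=e^{\mathrm i\gamma N}R_\beta\, e^{\mathrm i\alpha N},\qquad \alpha,\beta,\gamma\in\mathbb R.$$
For equal $\theta_i$ and $\gamma=0$ these are the operators of [2, Theorem 3.1], up to a constant phase and, for IRW, a rescaling of $\beta$.

For $\sigma=1,-1,0$, let $X$ be the disc $\{q|z|^2<1\}$, the Riemann sphere or the plane, respectively. Equip $X$ with the constant curvature metric $|dz|/(1-\sigma q|z|^2)$. Let $s_\beta,c_\beta$ solve $s'=c$ and $c'=\sigma s/q$, with $s_0=0$ and $c_0=1$. Then
$$\phi_\beta(z)=\frac{c_\beta z+s_\beta/q}{c_\beta+\sigma s_\beta z}$$
is the one-parameter group of isometries of $X$ that translates along the real axis. By the Euler angle decomposition, the orientation preserving isometries of $X$ are exactly the maps $z\mapsto e^{\mathrm i\gamma}\phi_\beta(e^{\mathrm i\alpha}z)$.

**Lemma 2.4** (action on exponentials). *For finite $z\in X$,*
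$$R_{i,\beta}e_z=e_{\phi_\beta(z)}\times\begin{cases}(c_\beta+\sigma s_\beta z)^{-\sigma\theta_i},&\sigma=\pm1,\\ \exp\big(-\theta_i\beta z-\theta_i\beta^2/(2q)\big),&\sigma=0.\end{cases}\tag{2.5}$$
*For $\sigma=-1$ the right side is read as a polynomial in $z$. Hence each factor of $S_{\alpha,\beta,\gamma}$ permutes the lines $\mathbb Ce_z$, $z\in X$, by the isometry $z\mapsto e^{\mathrm i\gamma}\phi_\beta(e^{\mathrm i\alpha}z)$.*

*Proof.* Since $N_ie_z\in\mathsf L^2(\mu_i)$, the vector $e_z$ lies in the domain of the generator $Q_i$ of $R_{i,\beta}$, and
$$Q_ie_z=(q^{-1}-\sigma z^2)\,\partial_ze_z-\theta_iz\,e_z.$$
We have $\partial_\beta\phi_\beta=q^{-1}-\sigma\phi_\beta^2$. The scalar factor in (2.5) has logarithmic $\beta$-derivative $-\theta_i\phi_\beta$. So the right side solves $\partial_\beta f=Q_if$ with initial value $e_z$. ∎

## 3 Classification of orthogonal self-dualities and unitary symmetries

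For $r>0$ with $\sigma r<1$, define
$$d_\theta(x,y;r)=\sum_{k=0}^{\min(x,y)}\binom xk\binom yk\frac{k!}{[\theta]_k}\Big(\sigma-\frac1r\Big)^k.$$
For $\sigma=1$ this is the Meixner polynomial ${}_2F_1(-x,-y;\theta;1-1/r)$. For $\sigma=-1$ it is the Krawtchouk polynomial ${}_2F_1(-x,-y;-\theta;1+1/r)$. For $\sigma=0$ it is the Charlier polynomial ${}_2F_0(-x,-y;-;-1/(\theta r))$.

### 3.1 Main results

**Theorem 3.1** (symmetries of product form). *Let $(L,\mu)$ be any conservative system.*

*i) There is a non-trivial orthogonal self-duality of product form if and only if the system is consistent. In that case $\mu$ is classical.*

*ii) If the system is consistent, the product isometries that are symmetries are exactly the operators $cS_{\alpha,\beta,\gamma}$ with $|c|=1$. In particular, they are all unitary.*

*iii) If the system is consistent, its non-trivial orthogonal self-dualities of product form are exactly*
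$$c\,a^{|x|}b^{|y|}\prod_{i\in V}d_{\theta_i}\big(x_i,y_i;q|a|^2\big),\qquad a,b,c\in\mathbb C\setminus\{0\},\quad\sigma q|a|^2<1.$$

We say that a property holds for *generic* weights if it holds outside a countable union of zero sets of non-zero polynomials in $w$. It then holds almost surely for independent weights with atomless laws. Put $\mathcal P=\mathcal F\cap\ker K^+$ and $\mathcal P_r=\mathcal P\cap\mathcal F_r$.

**Theorem 3.2** (all symmetries). *Let $G$ be connected, let $\sigma$, $(\theta_i)$ and $\mu$ be as in Section 2.2, and let $L_w$ be given by (2.3). The following hold for generic positive weights.*

*i) The spectrum of $L_w$ on $\mathcal P$ is simple. Let $\psi_\lambda\in\mathcal P$ be a real eigenvector with eigenvalue $\lambda$, and let $\psi_{\lambda,n}$ be the non-zero vectors $(K^-)^n\psi_\lambda$, normalized. They form an orthonormal basis of the $\lambda$-eigenspace in $\mathsf L^2(\mu)$. Every eigenspace arises in this way and is irreducible under the operators $S_{\alpha,\beta,\gamma}$.*

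*ii) Every symmetry is a strong limit of linear combinations of the operators $e^{tL_w}S_{\alpha,\beta,\gamma}$, $t\ge0$.*

*iii) The orthogonal self-dualities are exactly the functions*
$$c(|y|)\sum_\lambda\sum_{k,n}u^\lambda_{kn}\,\psi_{\lambda,k}(x)\,\psi_{\lambda,n}(y),$$
*where $c$ is positive and each matrix $u^\lambda$ is an isometry. The unitary symmetries correspond to the families of unitary matrices $u^\lambda$.*

**Remark 3.3** (genericity is needed). On the complete graph with unit weights, (2.4) shows that $L_w$ is scalar on $\mathcal P_1$, which has dimension $|V|-1$. So for $|V|\ge3$ an eigenspace contains two copies of one irreducible representation. A unitary exchanging the copies is a symmetry that violates ii).

### 3.2 Proof of Theorem 3.1

In Steps 1–5, $U=\bigotimes_iU_i$ is a product isometry and a symmetry of the conservative system $(L,\mu)$.

*Step 1: $U$ induces a holomorphic map.* For $|z|<1$, the function $z^{|x|}$ is fixed by the semigroup. Its image under $U$ is also fixed, so it depends only on $|x|$. By Lemma 2.2, $U_ie_z$ is a multiple of $e_{\phi(z)}$, with $\phi(z)$ independent of $i$. The map $\phi$ is injective because $U_i$ is. Hence $\phi$ omits $0$ and $\infty$ on a small punctured disc $\Delta$ around $0$. There
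$$U_ie_z=\eta_i(z)\,e_{\phi(z)},\qquad \eta_i(z)=(U_ie_z)(0),\qquad\phi(z)=(U_ie_z)(1)/\eta_i(z),$$
so $\eta_i$ and $\phi$ are holomorphic, and $\eta_i$ and $\phi'$ have no zeros.

Let $Z_i(t)=\sum_x\mu_i(x)t^x$. Taking norms gives
$$Z_i(|z|^2)=|\eta_i(z)|^2\,Z_i(|\phi(z)|^2).$$
Since $\phi$ is open, $|\phi|^2$ stays strictly below the smallest radius of convergence $t_*$ of the $Z_i$.

Let $Z$ be one of the $Z_i$, or their product, and put $\rho=(tZ'/Z)'$. This function is analytic and positive on $[0,t_*)$, because $t\rho(t)$ is the variance of a tilted measure and $\rho(0)=Z'(0)/Z(0)$. Applying $\partial_z\partial_{\bar z}\log$ to the norm identity gives
$$\rho(|z|^2)=|\phi'(z)|^2\rho(|\phi(z)|^2).\tag{3.1}$$
Applying it once more gives
$$\kappa(|z|^2)=\kappa(|\phi(z)|^2),\qquad\kappa:=(t\rho'/\rho)'/\rho.\tag{3.2}$$

*Step 2: if $|\phi|$ is constant on each circle in $\Delta$ centred at $0$, then $D_U$ is trivial.* In this case the holomorphic function $z\phi'/\phi$ is real, hence constant. As $\phi$ is single-valued and injective, $\phi(z)=az$ or $\phi(z)=a/z$.

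In the first case, $U_ie_z=\eta_i(z)e_{az}$ also holds at $z=0$, and
$$\mu_i(0)=\langle U_ie_z,U_ie_0\rangle=\eta_i(z)\overline{\eta_i(0)}\,\mu_i(0).$$
So $\eta_i$ is constant, and comparing Taylor coefficients gives $U_i\delta_y=\eta_ia^y\delta_y$.

In the second case, $(U_ie_z)(x)=(z/a)(U_ie_z)(x+1)$ for $x<M_i$. Letting $z\to0$ shows that $M_i<\infty$ and that $U_ie_0$ is a multiple of $\delta_{M_i}$. The same inner product now shows that $(U_ie_z)(M_i)$ is constant. Hence $U_i\delta_y$ is a multiple of $\delta_{M_i-y}$.

*Step 3: if $D_U$ is non-trivial, then $\mu$ is classical.* By Step 2, $|\phi|$ is non-constant on some circle. By (3.2), $\kappa$ is constant on an interval, hence on $[0,t_*)$.

Put $f=Z'/Z=\sum_kf_kt^k$, so that $\rho=(tf)'$. Integrating $(t\rho'/\rho)'=\kappa(tf)'$ from $0$ gives $\rho'=\kappa f\rho$. In terms of coefficients,
$$k(k+1)f_k=\kappa\sum_{j+l=k-1}(l+1)f_jf_l\qquad(k\ge1).$$
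By induction, $f_k=f_0\zeta^k$ with $\zeta=\kappa f_0/2$.

Thus $Z_i'/Z_i=p_i/(1-\zeta_it)$ with $p_i>0$. Applying the same result to the product of the $Z_i$ gives
$$\sum_i\frac{p_i}{1-\zeta_it}=\frac{p}{1-\zeta t}.$$
The first three coefficients yield $\sum_ip_i(\zeta_i-\zeta)^2=0$, so $\zeta_i=\zeta$ for all $i$. Therefore
$$(x+1)\mu_i(x+1)=(p_i+\zeta x)\,\mu_i(x),\tag{3.3}$$
where $\mu_i(M_i+1)=0$ if $M_i$ is finite. Write $\zeta=\sigma q$ and $p_i=q\theta_i$, with $q>0$ arbitrary if $\zeta=0$. Positivity forces $M_i=\theta_i$ if $\sigma=-1$, and $M_i=\infty$ otherwise. Summability forces $\sigma q<1$. This is (2.1).

*Step 4: if $\mu$ is classical, then $U=cS_{\alpha,\beta,\gamma}$.* For $Z=Z_i$ we now have $\rho(t)=q\theta_i/(1-\sigma qt)^2$. So (3.1) says that $\phi:\Delta\to X$ is a holomorphic local isometry. Since $X$ is complete, simply connected and of constant curvature, $\phi$ is the restriction of a global isometry. Write it in any way as $e^{\mathrm i\gamma}\phi_\beta(e^{\mathrm i\alpha}z)$.

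By Lemma 2.4, each factor of $S_{\alpha,\beta,\gamma}^{-1}U$ is an isometry that preserves the lines $\mathbb Ce_z$, $z\in\Delta$. The first computation of Step 2, with $a=1$, shows that each factor is scalar.

*Step 5: if $D_U$ is non-trivial, then the system is consistent.* The operators $e^{\mathrm i\alpha N}$ are always symmetries. So Steps 3 and 4 give a symmetry $R_{\beta_0}$, and $a=\phi_{\beta_0}(0)\notin\{0,\infty\}$ by Step 2.

The product symmetry $R_{\beta_0}^{-1}e^{\mathrm i\alpha N}R_{\beta_0}$ induces an isometry of $X$ that sends $0$ to $\phi_{\beta_0}^{-1}(e^{\mathrm i\alpha}a)$. The distance of this point from $0$ is continuous in $\alpha$, vanishes at $\alpha=0$, and is not identically zero. Hence, for each small $\beta>0$, we can choose $\alpha$ so that the isometry has the form $e^{\mathrm i\gamma'}\phi_\beta(e^{\mathrm i\alpha'}z)$. By Step 4, $R_\beta$ is a symmetry for all small $\beta>0$.

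Differentiating on $\mathcal F$ gives $[L,Q]=0$. The part of this identity that maps $\mathcal F_n$ to $\mathcal F_{n+1}$ is $[L,K^-]=0$.

*Step 6: consistent systems.* Suppose $[L,K^-]=0$. Then $L$ also commutes with the adjoint of $K^-$. Put $b_i(x)=(x+1)\mu_i(x+1)/\mu_i(x)$. The adjoint maps the indicator of the $(n+1)$th sector to $\mathbf 1_{\{|x|=n\}}\sum_ib_i(x_i)$. This function is therefore annihilated by $L$, so $\sum_ib_i(x_i)$ depends only on $|x|$. It follows that
$$b_i(x+1)-b_i(x)=b_l(y+1)-b_l(y)\qquad(i\ne l,\ x<M_i,\ y<M_l).$$
All these increments are equal, which gives (3.3). So $\mu$ is classical.

The semigroup preserves the core $\mathcal F$ and commutes with $Q$ on it. Hence every $S_{\alpha,\beta,\gamma}$ is a symmetry. Together with Step 4, this proves ii).

*Step 7: the kernels.* If $s_\beta c_\beta=0$, Step 2 shows that $S_{\alpha,\beta,\gamma}$ gives a trivial self-duality. Otherwise put $a=s_\beta/(qc_\beta)$, which ranges over all non-zero reals with $\sigma qa^2<1$. Then
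$$\phi_\beta(z)=a+\frac{(1-\sigma qa^2)z}{1+\sigma qaz}.$$
Expanding (2.5) by the binomial theorem gives, with a constant $C\ne0$,
$$(R_{i,\beta}e_z)(x)=Ca^x\sum_k\binom xk\Big(\frac{(1-\sigma qa^2)z}{a}\Big)^k\sum_{j\ge0}[\theta_i+\sigma k]_j\frac{(-qaz)^j}{j!}.$$
Take the coefficient of $z^y$ and use $[\theta+\sigma k]_{y-k}=[\theta]_y/[\theta]_k$. This gives
$$\frac{(R_{i,\beta}\delta_y)(x)}{\mu_i(y)}=\frac{C}{\mu_i(0)}\,a^x(-a)^y\,d_{\theta_i}(x,y;qa^2).$$
The column $y=0$ has no zeros, so the self-duality is non-trivial. The parameters $\gamma$ and $\alpha$ multiply it by $e^{\mathrm i\gamma|x|+\mathrm i\alpha|y|}$. By Lemma 2.3, this proves iii) and completes i). ∎

### 3.3 Proof of Theorem 3.2

We work with real functions and allow weights of either sign until the last step.

Let $0\ne\psi\in\mathcal P_r$ and put $\vartheta=\Theta+2\sigma r$. From (2.2),
$$K^+(K^-)^n\psi=n\big(\vartheta+\sigma(n-1)\big)(K^-)^{n-1}\psi.\tag{3.4}$$
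Call $\mathcal M_\psi=\operatorname{span}\{(K^-)^n\psi:n\ge0\}$ the *ladder* of $\psi$. Together with $(K^-)^*=qK^+$, formula (3.4) has three consequences.

(a) We have $\vartheta\ge0$. The map $(K^-)^n\psi/n!\mapsto\delta_n$ identifies $\mathcal M_\psi$ with a single site $*$ of parameter $\vartheta$, and turns $K^\pm$ and $N-r$ into $K_*^\pm$ and $N_*$. If $\vartheta=0$, the ladder is one-dimensional.

(b) Choose an orthogonal basis of each $\mathcal P_r$. The corresponding ladders are orthogonal. They span $\mathcal F$, because $\mathcal F_n=\mathcal P_n\oplus K^-\mathcal F_{n-1}$.

(c) For two sites, $L_{12}$ has simple spectrum on $\mathcal P$. Indeed, $K^+\psi=0$ is a two-term recursion on each sector, so $\dim\mathcal P_s\le1$. By (2.4), the eigenvalue on $\mathcal P_s$ is $-\varepsilon(s)$. If $s>s'$ and $\mathcal P_s\ne0$, then (a) gives
$$\varepsilon(s)-\varepsilon(s')=(s-s')\big(\Theta+\sigma(s+s'-1)\big)>0.$$

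The first part of the next lemma is Landé's projection formula, written for all three algebras.

**Lemma 3.4** (compression to a ladder). *Let $W\subset V$, and let $\psi\in\mathcal P_r$ be a unit vector for the system on $W$, with ladder parameter $\vartheta$. Let $\Pi$ be the orthogonal projection onto $\mathcal M_\psi$. For $u\in W$ put $\bar x=\langle\psi,N_u\psi\rangle$. There is a real number $g$, equal to $0$ if $\vartheta=0$, with the following properties.*

*i) For every $l\notin W$, we have $\Pi L_{ul}\Pi=gL_{*l}-\theta_l\bar x$ on the range of $\Pi$.*

*ii) If $g=0$, then $\sigma=-1$ and $\bar x=\theta_u/2$.*

*iii) If $g=0$ and $W=\{u,v\}$, then $L_{uv}\psi=-\tfrac12\theta_u(\theta_u+\theta_v+2)\,\psi$.*

*Proof.* Let $K_W^\pm$ and $H_W$ denote sums over $W$. They commute with $\Pi$. The compression of $K_u^-$ raises the degree by one and commutes with $K_W^-$. So it equals $gK_*^-$ for some $g$, and we take $g=0$ if $\vartheta=0$. Next take adjoints, and compress the relations $[N_u,K_W^-]=K_u^-$ and $[K_W^+,K_u^-]=H_u$. This gives
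$$\Pi K_u^\pm\Pi=gK_*^\pm,\qquad\Pi N_u\Pi=\bar x+gN_*,\qquad\Pi H_u\Pi=gH_*.\tag{3.5}$$
Applied to $\psi$, the last identity reads $\theta_u+2\sigma\bar x=g\vartheta$. Substituting in (2.3) gives i). Since $\bar x\ge0$, we also get ii).

In iii) we have $\sigma=-1$, so
$$L_{uv}=K_u^-K_v^++K_u^+K_v^-+\tfrac12H_uH_v-\tfrac12\theta_u\theta_v.$$
Insert $K_v^\pm=K_W^\pm-K_u^\pm$ and $H_v=H_W-H_u$. By (3.5), the terms containing $K_W^\pm$ or $H_W$ have zero compression. The remaining terms are scalar, because
$$K_u^-K_u^++K_u^+K_u^-+\tfrac12H_u^2=\tfrac12\theta_u(\theta_u+2).$$
As $\psi$ is an eigenvector of $L_{uv}$ by (c), this gives its eigenvalue. ∎

For SEP the constant $g$ can vanish, so first order perturbation theory is not enough. The following lemma deals with this. For symmetric operators $A,B$ on a finite-dimensional space, call $(a,b)$ a *degenerate pair of* $(A,B)$ if $b$ is a multiple eigenvalue of the compression of $B$ to $\ker(A-a)$.

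**Lemma 3.5** (weak against strong coupling). *Let $b_0\neq b_\infty$. Suppose every degenerate pair of $(A,B)$ has second entry $b_0$, and every degenerate pair of $(B,A)$ has first entry $b_\infty$. Then $A+\tau B$ has simple spectrum for all but finitely many real $\tau$.*

*Proof.* We use Rellich's theorem [13, Chapter II]. Near $\tau=0$, the eigenvalues of $A+\tau B$ can be listed, with multiplicity, as analytic functions $\lambda_k(\tau)$. The derivatives $\lambda_k'(0)$ of those with $\lambda_k(0)=a$ are the eigenvalues of the compression of $B$ to $\ker(A-a)$.

Suppose the conclusion fails. Then the discriminant in $t$ of $\chi(t,\xi,\tau)=\det(t-\xi A-\tau B)$ vanishes identically. By Gauss's lemma, $P^2$ divides $\chi$ for some real polynomial $P$ of degree $d\ge1$. As a factor of $\chi$, it is homogeneous and can be taken monic in $t$:
$$P=t^d-(p_1\xi+p_2\tau)\,t^{d-1}+\cdots.$$

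The $d$ roots of $P(t,1,\tau)$, regarded as germs at $\tau=0$, are among the $\lambda_k$, and each occurs at least twice in that list. So each has derivative $b_0$ at $0$. Their sum is $p_1+p_2\tau$, and hence $p_2=db_0$.

In the same way, the roots of $P(t,\xi,1)$ are repeated eigenvalue germs of $B+\xi A$. So each equals $b_\infty$ at $\xi=0$, and hence $p_2=db_\infty$. This is a contradiction. ∎

**Proposition 3.6** (simple spectrum). *For every connected graph, all parameters and every $\ell\ge0$, the discriminant of the characteristic polynomial of $L_w$ on $\mathcal P_{\le\ell}=\bigoplus_{r\le\ell}\mathcal P_r$ is a non-zero polynomial in $w$.*

*Proof.* It suffices to find one real $w$ for which the spectrum is simple. Setting the weights outside a spanning tree to zero, we may assume that the graph is a tree $T$. We use induction on $|V|$, for all parameters and all $\ell$ at once. The case $|V|=2$ is (c).

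Let $v$ be a leaf with neighbour $u$, and let $T'=T-v$. For weights $w'$ on $T'$, consider $A=L_{w'}$ and $B=L_{uv}$ on the space $\mathcal P_{\le\ell}$ of $T$. We verify the hypotheses of Lemma 3.5 for generic $w'$, with
$$b_0=-\tfrac12\theta_u\theta_v,\qquad b_\infty=-\tfrac12\theta_u(\theta_u+\theta_v+2).$$
These numbers differ because $\theta_u>0$.

*Degenerate pairs of $(A,B)$.* By induction, for generic $w'$ the operator $L_{w'}$ has simple spectrum on the space $\mathcal P_{\le\ell}$ of $T'$. Decompose the functions on $T'$ into ladders of eigenvectors, as in (b). Only ladders starting in degree at most $\ell$ contribute to the space $\mathcal P_{\le\ell}$ of $T$. So each eigenspace of $A$ comes from a single eigenvector $\psi$, of some degree $r\le\ell$. By (a), it is the space $\mathcal P_{\le\ell-r}$ of the two sites $*$ and $v$.

By Lemma 3.4 i), the compression of $B$ to this eigenspace is $gL_{*v}-\theta_v\bar x$. If $g\ne0$, its spectrum is simple by (c). If $g=0$, it is the scalar $b_0$ by Lemma 3.4 ii).

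*Degenerate pairs of $(B,A)$.* Now take $W=\{u,v\}$. By (b) and (c), each eigenspace of $B$ comes from a single unit vector $\psi_s\in\mathcal P_s$ on $W$, with $s\le\ell$. Let $\vartheta_s$ and $g_s$ be its constants in Lemma 3.4. They do not depend on $w'$.

Suppose $g_s\ne0$, so that $\vartheta_s>0$. The eigenspace is the space $\mathcal P_{\le\ell-s}$ of the tree $T'$, with $\theta_u$ replaced by $\vartheta_s$. By Lemma 3.4 i), the compression of $A$ is a constant plus the operator (2.3) of that tree, with the weights at $u$ multiplied by $g_s$. This is an invertible linear change of $w'$. By induction, the compression has simple spectrum for generic $w'$.

If instead $g_s=0$, the eigenvalue of $B$ is $b_\infty$ by Lemma 3.4 iii).

We have imposed finitely many generic conditions on $w'$, so they can be met together. Lemma 3.5 then gives a weight $\tau$ on $\{u,v\}$ for which the spectrum is simple. ∎

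*Proof of Theorem 3.2.* Take positive weights at which none of the discriminants of Proposition 3.6 vanishes. The spectrum on $\mathcal P$ is then simple. By (b), the $\psi_{\lambda,n}$ form an orthonormal eigenbasis of $\mathsf L^2(\mu)$, and each eigenspace is the closure of one ladder.

Consider a bounded operator on such an eigenspace that commutes with all $S_{\alpha,\beta,\gamma}$. It commutes with $e^{\mathrm i\alpha N}$, so it is diagonal in the basis $\psi_{\lambda,n}$. It also commutes with $Q$, whose entries between consecutive basis vectors are non-zero. So it is scalar, which proves i).

Let $\mathcal A$ be the span of the operators $e^{tL_w}S_{\alpha,\beta,\gamma}$. By Theorem 3.1 ii), the operators $cS_{\alpha,\beta,\gamma}$ form a group, so $\mathcal A$ is a unital $*$-algebra. By i), its commutant consists of the operators that are scalar on each eigenspace. Its bicommutant therefore consists of the operators preserving each eigenspace, which are the symmetries. Von Neumann's bicommutant theorem gives ii).

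Finally, an isometric symmetry is a family of isometries $u^\lambda$ of the eigenspaces. Since $\delta_y/\mu(y)=\sum_{\lambda,n}\psi_{\lambda,n}(y)\psi_{\lambda,n}$, Lemma 2.3 gives iii). ∎

## 4 Symmetries of the multi-species exclusion process

Let $G$ be connected with $n$ vertices. Each site now holds exactly $\theta$ particles, each having one of $m$ colours. One colour may be read as vacancies. Let $x_{ia}$ be the number of particles of colour $a$ at site $i$. Colour $a$ at $i$ and colour $b$ at $l$ are exchanged at rate $w_{il}x_{ia}x_{lb}$. Orthogonal self-dualities of this process were constructed in [8, 23].

The measure $\mu(x)\propto1/\prod_{i,a}x_{ia}!$ is reversible. The map $\delta_x\mapsto\prod_{i,a}z_{ia}^{x_{ia}}/x_{ia}!$ identifies $\mathsf L^2(\mu)$ with $\operatorname{Sym}^\theta(\mathbb C^m)^{\otimes n}$. Acting on monomials shows that the edge generator becomes
$$L_{il}=\mathsf E_{il}\mathsf E_{li}-\theta(\theta+1),\qquad\mathsf E_{il}=\sum_az_{ia}\frac{\partial}{\partial z_{la}}.\tag{4.1}$$
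So the diagonal action of $U(m)$ consists of unitary symmetries.

**Theorem 4.1** (dependence on the capacity). *Let $n\ge3$.*

*i) Let $\theta=1$. For generic weights and every $m$, each eigenspace of $L_w$ is irreducible under $U(m)$. Every symmetry is a linear combination of the operators $e^{tL_w}g$ with $g\in U(m)$.*

*ii) Let $\theta\ge2$ and $2m\ge n+3$. For every choice of weights there is a unitary symmetry that is not such a combination.*

For $m=2$, Theorem 3.2 gives generic irreducibility for every $\theta$. We do not settle the remaining range $\theta\ge2$, $3\le m<(n+3)/2$.

### 4.1 Capacity one

For a partition $\lambda$ of $n$, let $Y^\lambda$ be the real irreducible representation of the symmetric group $\mathfrak S(V)$. Let $\lambda^-$ be the set of diagrams obtained by removing one box from $\lambda$. For a tree $T$ on $V$, put
$$\chi_\lambda^T(t,w)=\det\Big(t-\sum_{\{i,l\}\in T}w_{il}\,(i\,l)\Big|_{Y^\lambda}\Big).$$
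For paths, such determinants are known to determine the representation [5]. We need a stronger statement.

**Proposition 4.2** (irreducibility of the characteristic polynomials). *For every tree $T$, the polynomials $\chi^T_\lambda$ are pairwise distinct and irreducible in $\mathbb R[t,w]$.*

*Proof.* For $n\le2$ the polynomials are $t$ and $t\mp w$. Let $n\ge3$ and use induction. Choose leaves $v\ne v'$, with neighbours $u,u'$ and edge weights $\tau,\tau'$. Let $T''=T-v-v'$, with vertex set $V''$ and weights $w''$. Then $u,u'\in V''$. By the branching rule,
$$\chi_\lambda^T\big|_{\tau'=0}=\prod_{\kappa\in\lambda^-}\chi_\kappa^{T-v'},\tag{4.2}$$
and by induction the factors are distinct and irreducible.

*Distinctness.* Suppose $\chi_\lambda^T=\chi_{\lambda'}^T$. By (4.2), $\lambda$ and $\lambda'$ are obtained by adding a box to the same diagram. The mean of the roots determines the normalized character at a transposition. This character is $\binom n2^{-1}$ times the sum of the contents (column minus row) of the boxes. So the added boxes have equal content, and $\lambda=\lambda'$.

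*Irreducibility.* Suppose $\chi^T_\lambda=P_1P_2$, with both factors monic in $t$ and of positive degree. By (4.2), there are distinct $\kappa_1,\kappa_2\in\lambda^-$ such that $\chi_{\kappa_j}^{T-v'}$ divides $P_j|_{\tau'=0}$. Put $\nu=\kappa_1\cap\kappa_2$. Then $\chi_\nu^{T''}$ divides both $P_1$ and $P_2$ at $\tau=\tau'=0$.

We use the following facts from Young's orthogonal form [19]. Let $c_j$ be the content of the box $\kappa_j/\nu$, and put $r=c_2-c_1$, so that $|r|\ge2$. The $\nu$-isotypic component of $Y^\lambda$ under $\mathfrak S(V'')$ is $Y^\nu\otimes\mathbb R^2$. Its $j$th copy of $Y^\nu$ lies in the $\kappa_j$-component under $\mathfrak S(V\setminus\{v'\})$, and $\sum_{z\in V''}(z\,v)$ acts on that copy as $c_j$. The transposition $(v\,v')$ acts as $1\otimes J$, where
$$J=\begin{pmatrix}1/r&\sqrt{1-r^{-2}}\\ \sqrt{1-r^{-2}}&-1/r\end{pmatrix}.$$

For $z\in V''$, the compression of $(z\,v)$ to $Y^\nu\otimes\mathbb R^2$ is block diagonal. Let $C_z$ be its second block minus its first. The $C_z$ are conjugate under $\mathfrak S(V'')$ and their sum is $r$ times the identity. Hence $\operatorname{tr}C_z\ne0$.

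Let $A$ be the weighted sum of transpositions of $T''$, and let $A_\nu$ be its action on $Y^\nu$. Consider
$$F_z(t,w'')=\operatorname{tr}\big(C_z\operatorname{adj}(t-A_\nu)\big).$$
This polynomial has degree $\dim Y^\nu-1$ in $t$, with leading coefficient $\operatorname{tr}C_z$. It is therefore coprime to the irreducible polynomial $\chi^{T''}_\nu$. By this and by induction, we can fix real $w''$ with two properties:

* the product of the $\chi_{\nu'}^{T''}$ over all partitions $\nu'$ of $n-2$ has simple roots;
* no $F_z$ vanishes at a root of $\chi_\nu^{T''}$.

Let $a$ be a root of $\chi^{T''}_\nu$, with unit eigenvector $\psi\in Y^\nu$. By the first property, the $a$-eigenspace of $A$ in $Y^\lambda$ is $\psi\otimes\mathbb R^2$. The matrix $\operatorname{adj}(a-A_\nu)$ is a multiple of the projection onto $\psi$, so the second property gives $\langle\psi,C_z\psi\rangle\ne0$. Thus $(z\,v)$ compresses to a non-scalar diagonal matrix $B_z$ on $\psi\otimes\mathbb R^2$.

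The transposition $(u'\,v')=(v\,v')(u'\,v)(v\,v')$ compresses to $JB_{u'}J$, which is not diagonal because $J$ has no zero entry. Consequently the symmetric matrix
$$\tau B_u+\tau'JB_{u'}J\tag{4.3}$$
has two distinct eigenvalues for every real $(\tau,\tau')\ne(0,0)$.

On the other hand, at $\tau=\tau'=0$ the number $a$ is a double root of $P_1P_2$ and a root of each factor. It is therefore a simple root of each. By the implicit function theorem, the two eigenvalues near $a$ are real analytic functions of $(\tau,\tau')$. By Rellich's theorem along each line through the origin, their differentials are the eigenvalues of (4.3). But two real linear forms on $\mathbb R^2$ agree at some non-zero point. This is a contradiction. ∎

*Proof of Theorem 4.1 i).* For $\theta=1$ we have $L_{il}=(i\,l)-1$. Let $\Gamma^m_\lambda$ be the irreducible $GL_m$-module of highest weight $\lambda$. Schur–Weyl duality [10] gives
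$$(\mathbb C^m)^{\otimes n}=\bigoplus_\lambda\Gamma_\lambda^m\otimes Y^\lambda,$$
summed over partitions of $n$ with at most $m$ rows. For a spanning tree $T$, Proposition 4.2 shows that the product of all $\chi^T_\lambda$ has non-zero discriminant. So for generic weights on $G$, the spectrum of $L_w$ on $\bigoplus_\lambda Y^\lambda$ is simple. Each eigenspace in $\mathsf L^2(\mu)$ is then a single $\Gamma^m_\lambda$. The statement about symmetries follows from the bicommutant theorem, as in Theorem 3.2. ∎

### 4.2 Higher capacity

The obstruction is that the operators (4.1) do not distinguish a representation of $\mathfrak{sl}_n$ from its dual. Millson and Toledano Laredo [18] used this invariance under the Chevalley involution to prove reducibility of zero weight spaces.

*Proof of Theorem 4.1 ii).* The $\mathsf E_{il}$ represent $\mathfrak{gl}_n$. By $(GL_m,GL_n)$ duality [10],
$$\operatorname{Sym}^\theta(\mathbb C^m)^{\otimes n}=\bigoplus_\lambda\Gamma^m_\lambda\otimes\Gamma_\lambda^n[\theta].$$
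The sum is over partitions of $n\theta$ with at most $\min(m,n)$ rows, and $[\theta]$ denotes the weight space of weight $(\theta,\dots,\theta)$. Each such weight space is non-zero, since $\lambda$ dominates $(\theta,\dots,\theta)$.

Write $n-3=2k+j$ with $j\in\{0,1\}$. With exponents denoting repetition, put
$$\lambda=\big((2\theta)^k,\theta+2,\theta^j,\theta-1,\theta-1,0^k\big),\qquad\lambda^*=\big((2\theta)^k,\theta+1,\theta+1,\theta^j,\theta-2,0^k\big).$$
Since $\theta\ge2$, these are distinct partitions of $n\theta$. They have at most $n-k\le m$ rows, so both occur. Moreover $\lambda_i^*=2\theta-\lambda_{n+1-i}$, and hence
$$\Gamma^n_{\lambda^*}\cong(\Gamma^n_\lambda)^*\otimes{\det}^{2\theta}.$$

Thus $\Gamma^n_{\lambda^*}[\theta]$ is dual to $\Gamma^n_\lambda[\theta]$, and $\mathsf E_{il}\mathsf E_{li}$ acts on it as the transpose of $\mathsf E_{li}\mathsf E_{il}$. The commutator $[\mathsf E_{il},\mathsf E_{li}]=\mathsf E_{ii}-\mathsf E_{ll}$ vanishes on these weight spaces. By (4.1), $L_w$ has the same spectrum on both, for every $w$.

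So some eigenspace contains both $\Gamma_\lambda^m$ and $\Gamma_{\lambda^*}^m$. Exchange a unit vector of one with a unit vector of the other, and fix their orthogonal complement. This is a unitary symmetry. It does not preserve the isotypic components of $U(m)$, whereas every linear combination of the operators $e^{tL_w}g$ does. ∎
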